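\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Sharp reverse concentration for convex functions, in Gauss space and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a convex $L$-Lipschitz function of a standard Gaussian vector, with median $M$ and variance at least $\alpha^2L^2$. Valettas proved that
$\Prob(|f-M|\ge tL)\ge c\alpha^8\exp(-C\alpha^{-4}\log(e/\alpha)t^2)$.
We find the exact minimum of $\Prob(f>M+tL)$ for all $\alpha$ and $t$, and the exact minimum of $\Prob(|f-M|>tL)$ in a range that includes all $t$ when $\alpha\le0.58$. For all $\alpha$ and $t$, both optimal bounds are of order $\alpha^2\log(1+\alpha^{-2}\Psi(t/\alpha))$, where $\Psi$ is the Gaussian tail. We also extend the reverse inequality, with the optimal dependence on $\alpha$, to every measure that satisfies a Poincar\'e inequality and whose potential has bounded Hessian, and to products of bounded perturbations of such measures.
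\end{abstract}

\maketitle

\section{Introduction}

Throughout, $Z$ is a standard Gaussian vector in $\R^n$ and $\zeta$ is a standard Gaussian variable, with density $\varphi$ and tail $\Psi(x)=\Prob(\zeta>x)$. The letter $M$ denotes a median of the function under consideration. The letters $c,C$ denote positive universal constants.

\subsection{Previous results}
Gaussian concentration says that $\Prob(|f(Z)-M|>tL)\le2\Psi(t)$ for every $L$-Lipschitz $f$. Valettas \cite[Theorem 1.1]{Va} showed that this can be reversed if $f$ is convex and $\Var f(Z)\ge\alpha^2L^2$ for some $0<\alpha\le1$:
\begin{equation}\label{val}
\Prob(|f(Z)-M|\ge tL)\ge c(\alpha)e^{-C(\alpha)t^2},\qquad t>0.
\end{equation}
His constants are
\[
c(\alpha)=c\alpha^8,\qquad C(\alpha)=C\alpha^{-4}\log(e/\alpha).
\]
His Proposition 2.6 also gives the lower bound $\Psi(C(1+t)/\alpha)$. As he notes, its exponent has the right order for $t>1$. For small $t$ it gives only $e^{-C/\alpha^2}$.

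These are the best lower bounds of this type that we know of. Related work has mostly concerned \emph{upper} bounds on deviation probabilities of convex functions \cite{PV,GMRS,PTV,Ch}. Recently Huang, Tang and Wang \cite{HTW} found the exact upper bound for the lower tail in terms of the mean and variance. They use the same reduction to one dimension as \cite{Va} and the present paper, and their extremizers are also piecewise linear. Chen's convexity theorem \cite{Ch} implies $\log\E e^{\lambda(f-\E f)}\ge\lambda^2\Var(f)/2$ for $\lambda>0$, which bounds the Laplace transform from below but does not identify the least possible tail at a given level.

\subsection{The exact Gaussian bound}
By scaling we may take $L=1$. Let $\mathcal F_\alpha$ be the class of convex $1$-Lipschitz functions $f$, in any dimension, with $\Var f(Z)\ge\alpha^2$. The best possible lower bounds are
\[
T_1(\alpha,t)=\inf_{f\in\mathcal F_\alpha}\Prob(f(Z)>M+t),\qquad
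T_2(\alpha,t)=\inf_{f\in\mathcal F_\alpha}\Prob(|f(Z)-M|>t).
\]
Put
\[
m(x)=\E(\zeta-x)_+=\varphi(x)-x\Psi(x),\qquad
v(x)=\Var(\zeta-x)_+=\Psi(x)-xm(x)-m(x)^2.
\]
For $x\ge t>0$ let $a=t/x$ and define two convex functions on $\R$, each of Lipschitz constant $1$:
\[
G_1(z)=\max\{az,\ z-x+t\},\qquad G_2(z)=\max\{-t,\ az,\ z-x+t\}.
\]
Their variances $V_i(t,x)=\Var G_i(\zeta)$ are
\begin{align}
V_1(t,x)&=a^2+2a(1-a)\Psi(x)+(1-a)^2v(x),\label{V1}\\
V_2(t,x)&=\E\min\{a^2\zeta^2,t^2\}+2t\,m(x)+v(x).\label{V2}
\end{align}
As $x$ runs through $[t,\infty)$, these decrease continuously and strictly to $0$, starting from $1$ and from $v(-t)$ respectively (see Section 2).

\begin{theorem}\label{exact}
Let $0<\alpha\le1$ and $t>0$.
\begin{enumerate}
\item[(a)] $T_1(\alpha,t)=\Psi(x_1)$, where $x_1\ge t$ is the solution of $V_1(t,x_1)=\alpha^2$.
\item[(b)] If $\alpha^2\le v(-t)$, then $T_2(\alpha,t)=\Psi(x_2)$, where $x_2\ge t$ is the solution of $V_2(t,x_2)=\alpha^2$.
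\item[(c)] If $\alpha^2>v(-t)$, then $\Psi(t)\le T_2(\alpha,t)\le2\Psi(t)$.
\end{enumerate}
The infima in {\rm(a)} and {\rm(b)} are attained by $G_1$ and $G_2$.
\end{theorem}

The function $v(-t)$ increases from $\frac12-\frac1{2\pi}$ to $1$. So (b) applies to every $t$ if $\alpha\le0.58$, and to all large $t$ if $\alpha<1$. In case (c) we determine $T_2$ only within a factor $2$.

The answer has a simple closed form up to constants. Let $W$ be the Lambert function, defined by $W(u)e^{W(u)}=u$ for $u>0$.

\begin{theorem}\label{closed}
Let $\Lambda(\alpha,t)=\alpha^2\log\bigl(1+\alpha^{-2}\Psi(t/\alpha)\bigr)$. For all $0<\alpha\le1$ and $t>0$,
\[
\tfrac14\Lambda(\alpha,t)\le T_1(\alpha,t)\le T_2(\alpha,t)\le C\Lambda(\alpha,t).
\]
Moreover, for $i=1,2$, as $\alpha\to0$ and uniformly in $t>0$,
\[
T_i(\alpha,t)=(1+o(1))\,\alpha^2\,W\bigl(\alpha^{-2}\Psi(t/\alpha)\bigr).
\]
\end{theorem}

\begin{corollary}\label{const}
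If $f$ is convex and $L$-Lipschitz and $\Var f(Z)\ge\alpha^2L^2>0$, then
\[
\Prob(f(Z)>M+tL)\ge\tfrac14\,\alpha^2\log(1+\alpha^{-2})\,\Psi(t/\alpha),\qquad t>0.
\]
Hence for each $\varepsilon>0$, \eqref{val} holds with
\[
c(\alpha)=c_\varepsilon\,\alpha^2\log(e/\alpha),\qquad C(\alpha)=(\tfrac12+\varepsilon)\,\alpha^{-2}.
\]
Conversely, \eqref{val} forces $c(\alpha)\le C\alpha^2\log(e/\alpha)$ and $C(\alpha)\ge\frac12\alpha^{-2}$.
\end{corollary}

The order $\Lambda$ is optimal even among norms (Remark \ref{norms}).

\subsection{Non-Gaussian measures}
The proofs of \eqref{val} and of Theorem \ref{exact} rest on Ehrhard's inequality for the Gaussian measure. Our third theorem shows that reverse concentration holds for a much larger class of measures.

Let $\mu=\mu_1\otimes\dots\otimes\mu_k$, where $k\ge1$ and $\mu_i$ is a probability measure on $\R^{n_i}$. Assume that there are constants $\kappa,C_P>0$ and $\beta\ge1$, and probability measures $\tilde\mu_i=e^{-U_i}dx$ with $U_i$ smooth, such that
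\begin{equation}\label{hyp}
-\kappa I\le\nabla^2U_i\le\kappa I,\qquad
\Var_{\tilde\mu_i}h\le C_P\int|\nabla h|^2d\tilde\mu_i,\qquad
\beta^{-1}\tilde\mu_i\le\mu_i\le\beta\tilde\mu_i,
\end{equation}
for all locally Lipschitz $h$. The basic case is $k=\beta=1$. No log-concavity is assumed. By the standard perturbation and tensorization properties \cite[Chapter 4]{BGL}, $\mu$ satisfies the Poincar\'e inequality with constant $\beta^2C_P$.

\begin{theorem}\label{general}
Assume \eqref{hyp} and put $K=\beta^2\kappa C_P$. Let $f$ be convex, $L$-Lipschitz and non-constant. Put $\sigma^2=\Var_\mu f$ and $\alpha^2=\sigma^2/(\beta^2C_PL^2)\in(0,1]$. Then for all $s>0$ and $m_0\in\R$,
\begin{align}
\mu(|f-m_0|>s\sigma)&\ge\min\bigl\{\alpha^2/4,\ e^{-CKs^2}\bigr\},\label{two}\\
\mu(f>M+s\sigma)&\ge\frac{\alpha^2}{32}\,e^{-CK(1+s^2)}.\label{one}
\end{align}
\end{theorem}

For example, let $\mu=e^{-U}dx$ with $I\le\nabla^2U\le\kappa I$. This measure satisfies Gaussian concentration, and we may take $C_P=1$. If $\Var_\mu f\ge\alpha^2L^2$, the theorem gives
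\[
\mu(|f-M|>tL)\ge\min\{\alpha^2/4,\ e^{-C\kappa t^2/\alpha^2}\}.
\]
The theorem also covers, with a universal $K$, the product measures with density proportional to $\exp(-\sum|x_i|^q)$, $1\le q\le2$: take $U_i(x)=(1+x^2)^{q/2}+\mathrm{const}$. The orders $\alpha^2$ and $Ks^2$ are both optimal (Remark \ref{sharp}).

\section{Preliminaries}

We use Ehrhard's Gaussian rearrangement in the following form. It is a consequence of Ehrhard's inequality \cite{Eh} and Gaussian isoperimetry; see \cite[Lemma 2.2]{Va}.

\begin{lemma}\label{rearr}
If $f:\R^n\to\R$ is convex and $1$-Lipschitz, then $f(Z)-M$ has the law of $g(\zeta)$, where $g:\R\to\R$ is convex, nondecreasing and $1$-Lipschitz, and $g(0)=0$.
\end{lemma}

Call such a $g$ \emph{admissible} if it is not constant. In Sections 2--4, means and variances of functions on $\R$ refer to the law of $\zeta$. If $\zeta'$ is an independent copy of $\zeta$, then $2\Cov(h,H)=\E(h(\zeta)-h(\zeta'))(H(\zeta)-H(\zeta'))$. So nondecreasing functions are nonnegatively correlated, and for Lipschitz $h,H$,
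\begin{equation}\label{incr}
0\le h'\le H'\ \text{a.e.}\quad\Longrightarrow\quad\Var h\le\Var H,
\end{equation}
with strict inequality unless $h'=H'$ a.e.

Formula \eqref{V1} follows from $G_1(z)=az+(1-a)(z-x)_+$ and $\E\zeta(\zeta-x)_+=\Psi(x)$. Formula \eqref{V2} holds because $G_2$ is the sum of $(z-x)_+$ and the truncation of $az$ to $[-t,t]$. By \eqref{incr}, $V_1(t,x)$ is strictly decreasing in $x$. Each term of $V_2(t,x)$ is strictly decreasing in $x$ as well. Also $V_i(t,x)\ge v(x)$ for $i=1,2$.

Let $\ell=m/\Psi$. We have $m'=-\Psi$, $m''=\varphi$, and
\begin{equation}\label{ident}
\varphi(x)/\Psi(x)=x+\ell(x),\qquad v'=-2m(1-\Psi).
\end{equation}
Tail integrals of log-concave functions are log-concave, so $m$ is log-concave, that is, $m\varphi\le\Psi^2$. Consequently
\begin{equation}\label{ell}
\ell\text{ is nonincreasing},\qquad m\ge\ell^2\varphi,\qquad
\ell(x)\le\Psi(x)/\varphi(x)\le1/x\quad(x>0).
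\end{equation}
It follows that
\begin{equation}\label{vbound}
v(x)\le\E(\zeta-x)_+^2=2\int_x^\infty m\le2\ell(x)\int_x^\infty\Psi=2\ell(x)^2\Psi(x).
\end{equation}
Finally, $v(x)\sim2\Psi(x)/x^2$ as $x\to\infty$. Indeed, given $\zeta>x$, the variable $x(\zeta-x)$ has density proportional to $e^{-u-u^2/(2x^2)}$ on $(0,\infty)$, so its second moment tends to $2$; and $m(x)^2\le\Psi(x)^2/x^2$.

\section{Proof of Theorem \ref{exact}}

Fix $t>0$. An admissible $g$ tends to $+\infty$ at $+\infty$ and is strictly increasing where it is positive. So there is a unique $x$ with $g(x)=t$. It satisfies $x\ge t$ and $\Prob(g(\zeta)>t)=\Psi(x)$.

\begin{lemma}\label{L1}
If $g$ is admissible and $g(x)=t$, then $\Var g\le V_1(t,x)$.
\end{lemma}

\begin{proof}
Put $D=G_1-g$ and $H=G_1+g$. Then $H$ is nondecreasing and $\Var G_1-\Var g=\Cov(D,H)$. Since $D(x)=0$, we have $D=D_0+D_1$, where $D_0(z)=D(z\wedge x)$ and $D_1(z)=D(z\vee x)$. The function $D_1$ is nondecreasing because $g$ is $1$-Lipschitz. Hence $\Cov(D_1,H)\ge0$.

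Let $a_0=g'(0+)$. Convexity gives $a_0\le a=t/x$ and the following three facts:
\[
D_0\ge0\text{ on }[0,\infty),\qquad D_0\text{ is nondecreasing on }(-\infty,0],\qquad D_0(z)\le(a-a_0)(z\wedge x).
\]
By the third, $d:=\E D_0\le0$. By the first two, the set $\{D_0<d\}$ is then either empty or a half-line $(-\infty,z_0)$. If it is empty, $D_0$ is constant. Otherwise
\[
\Cov(D_0,H)=\E\,(D_0-d)(H-H(z_0))\ge0,
\]
because the two factors have the same sign. In both cases $\Cov(D,H)\ge0$.
\end{proof}

\begin{lemma}\label{L2}
If $g$ is admissible and $\Prob(|g(\zeta)|>t)=\Psi(w)$ with $w\ge t$, then $\Var g\le V_2(t,w)$.
\end{lemma}

\begin{proof}
Let $g(x)=t$. Convexity gives
\begin{equation}\label{skew}
g(z)\ge-g(-z),\qquad z\in\R.
\end{equation}
Therefore $\{g<-t\}=(-\infty,-y)$ for some $y\in[x,\infty]$. Put $p=\Psi(w)$, $p_1=\Psi(x)$ and $p_2=\Psi(y)$. Then $p=p_1+p_2<\frac12$ and $t\le w\le x\le y$. Put $b=w/y\in[0,1]$. If $y<\infty$, convexity gives $g'\le t/y\le b$ on $(-\infty,-y)$. If $y=\infty$, the terms below that involve $y$ are zero.

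Write $g=g_0+g_1-g_2$, where $g_0$ is $g$ truncated to $[-t,t]$, $g_1=(g-t)_+$ and $g_2=(-g-t)_+$. By \eqref{skew}, $\E g_0\ge0$ and $\E g_1\ge\E g_2$. Since $g_0(g_1-g_2)=t(g_1+g_2)$, we get $\Cov(g_0,g_1-g_2)\le t\,\E(g_1+g_2)$. Thus
\begin{equation}\label{three}
\Var g\le\E g_0^2+2t\,\E(g_1+g_2)+\Var(g_1-g_2).
\end{equation}
We bound each term by the corresponding term of $V_2(t,w)$ in \eqref{V2}.

\emph{First term.} By convexity and monotonicity, $|g(z)|\le t|z|/x$ for $z\le x$. Hence $|g_0(z)|\le\min\{t|z|/w,\,t\}$ for all $z$.

\emph{Second term.} By the Lipschitz condition and \eqref{ell},
\[
\E(g_1+g_2)\le m(x)+m(y)=p_1\ell(x)+p_2\ell(y)\le p\,\ell(w)=m(w).
\]

\emph{Third term.} We claim that $\Var(g_1-g_2)\le v(w)$. Comparison with $(z-x)_+-b(-z-y)_+$ by means of \eqref{incr} gives
\[
\Var(g_1-g_2)\le v(x)+b^2v(y)+2b\,m(x)m(y).
\]
If $y=\infty$, then $x=w$ and the claim follows. Suppose $y<\infty$. By \eqref{ell} and \eqref{vbound},
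\[
b^2v(y)+2b\,m(x)m(y)\le2p_2\ell(x)^2(b^2+bp).
\]
By \eqref{ident} and \eqref{ell},
\[
v(w)-v(x)=2\int_w^xm(1-\Psi)\ge2(1-p)\ell(x)^2\int_w^x\varphi=2p_2\ell(x)^2(1-p).
\]
So it suffices to show that $b^2+bp\le1-p$. Since $w\varphi(w)\le\varphi(1)<\frac14$,
\[
\frac p2\le p_1=\Psi(w)-\Psi(y)\le(y-w)\varphi(w)\le\frac{y-w}{4w}.
\]
Thus $b\le1/(1+2p)$, and
\[
1-p-b^2-bp\ge1-p-\frac1{(1+2p)^2}-\frac p{1+2p}=\frac{2p(1-2p)(1+p)}{(1+2p)^2}\ge0.
\]
This proves the claim, and the lemma follows from \eqref{three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $f\in\mathcal F_\alpha$, let $g$ be given by Lemma \ref{rearr}, and let $g(x)=t$. Lemma \ref{L1} gives $\alpha^2\le V_1(t,x)$, so $x\le x_1$ and $\Prob(f(Z)>M+t)\ge\Psi(x_1)$. The function $G_1$ with $x=x_1$ belongs to $\mathcal F_\alpha$, has median $0$, and gives equality. This proves (a).

Let $p=\Prob(|f(Z)-M|>t)>0$. If $p>\Psi(t)$, then $p$ satisfies the lower bounds in (b) and (c). Otherwise $p=\Psi(w)$ with $w\ge t$, and Lemma \ref{L2} gives $\alpha^2\le V_2(t,w)\le v(-t)$. We are then in case (b), and $w\le x_2$, so $p\ge\Psi(x_2)$. The function $G_2$ with $x=x_2$ gives equality. The function $f(z)=z$ gives the upper bound in (c).
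\end{proof}

Since $V_1(t,x)\ge(t/x)^2$, we have $x_1\ge t/\alpha$. Taking $G_1$ with $x=x_1$ therefore shows that
\begin{equation}\label{T2T1}
T_1\le T_2\le\Prob(|G_1(\zeta)|\ge t)=2T_1\le2\Psi(t/\alpha).
\end{equation}

\section{Proof of Theorem \ref{closed} and Corollary \ref{const}}

For $x=x_1$ or $x=x_2$, put
\[
a=t/x,\quad s=t/\alpha,\quad p=\Psi(x),\quad q=\Psi(s),\quad r=p/\alpha^2,\quad
\Delta=x^2-s^2=\frac{x^2(\alpha^2-a^2)}{\alpha^2}.
\]
By \eqref{ident},
\begin{equation}\label{ratio}
\log\frac qp=\frac\Delta2+\int_s^x\ell,\qquad\text{and}\qquad 0<\ell\le\ell(0)=\sqrt{2/\pi}\ \text{ on }[0,\infty).
\end{equation}

\subsection*{The lower bound}
Take $x=x_1$, so that $a\le\alpha$ and $\Delta\ge0$. By \eqref{V1}, \eqref{ell} and \eqref{vbound}, we have $\alpha^2-a^2\le2\alpha p+2p/x^2$. Also $x^4p\le x^3\varphi(x)\le3^{3/2}\varphi(\sqrt3)<\frac12$. Therefore
\[
\Delta\le2x^2\sqrt p\sqrt r+2r\le x^4p+3r\le\tfrac12+3r.
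\]
Since $x-s\le\sqrt\Delta$ and $\sqrt{2\Delta/\pi}\le\Delta/6+3/\pi$, \eqref{ratio} gives
\[
\log\frac qp\le\frac{2\Delta}3+\frac3\pi\le2r+\frac43\le2r+\log4.
\]
Hence $q/\alpha^2\le4re^{2r}\le2e^{2r}\sinh2r=e^{4r}-1$. This is the inequality $T_1\ge\Lambda/4$.

\subsection*{The asymptotics}
Let $\alpha\to0$ and $x=x_i$, so that $p=T_i(\alpha,t)$. All estimates below are uniform in $t$. Since $v(x)\le\alpha^2$, we have $x\to\infty$. We have $xm(x)\le p$ and $\E(\zeta^2-x^2)_+=2(p+xm(x))\le4p$, while
\[
V_2(t,x)=a^2-a^2\,\E(\zeta^2-x^2)_++2ax\,m(x)+v(x).
\]
Together with \eqref{V1} and $v(x)\le p$, this shows that for both values of $i$,
\[
\alpha^2\ge a^2(1-4p)\qquad\text{and}\qquad\alpha^2=a^2+v(x)+O(ap).
\]
In particular $a=O(\alpha)$. Since $v(x)\sim2p/x^2$ and $x^2\sqrt p\to0$,
\[
\Delta=(2+o(1))r+O(x^2\sqrt p\sqrt r)=2r+o(1+r).
\]
As $|x-s|\le|\Delta|/x$, \eqref{ratio} gives $\log(q/p)=r+o(1+r)$. Let $\omega=W(q/\alpha^2)$, so that $\log\omega+\omega=\log r+\log(q/p)$. With $\theta=\omega/r$ we obtain
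\[
\log\theta+r(\theta-1)=o(1+r).
\]
The two terms on the left have the same sign, so $\min\{|\log\theta|,|\theta-1|\}\to0$. Thus $\theta\to1$, as required.

\subsection*{The upper bound}
We have $W(u)\le\log(1+u)$, because $(1+u)\log(1+u)\ge u$. So the asymptotics give $T_2\le2\Lambda$ whenever $\alpha\le\alpha_0$, where $\alpha_0>0$ is universal. If $\alpha>\alpha_0$, then $q/\alpha^2\le\alpha_0^{-2}$, so $q\le C\Lambda$, and \eqref{T2T1} applies. This proves Theorem \ref{closed}. \qed

\begin{proof}[Proof of Corollary \ref{const}]
Concavity gives $\log(1+q\alpha^{-2})\ge q\log(1+\alpha^{-2})$ for $0\le q\le1$, which proves the inequality. The stated constants follow from $\Psi(s)\ge c_\varepsilon e^{-(1/2+\varepsilon)s^2}$. Conversely, \eqref{val} and \eqref{T2T1} imply
\[
c(\alpha)e^{-C(\alpha)t^2}\le2T_1(\alpha,t)\le\min\{C\Lambda(\alpha,t),\,2\Psi(t/\alpha)\}.
\]
Letting $t\to0$ gives the bound on $c(\alpha)$, and letting $t\to\infty$ gives the bound on $C(\alpha)$.
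\end{proof}

\begin{remark}[Norms]\label{norms}
Let $\alpha<1/\sqrt2$ and choose $x$ with $\sqrt2t<x<x_1(\sqrt2\alpha,\sqrt2t)$. Let $G_1$ and $a<1$ correspond to the parameters $(\sqrt2t,x)$. On $\R^n\times\R^{n^2}$ consider the norm
\[
\|(y,y')\|=\max\Bigl\{|y|,\ a|y|+(1-a)\Bigl(\sqrt n+\frac x{\sqrt2}\Bigr)\frac{|y'|}n\Bigr\}.
\]
Its Lipschitz constant is $1$ for large $n$. Under the Gaussian measure, $\sqrt2(|y|-\sqrt n)\to\zeta$ in law and $\sqrt n(|y'|/n-1)\to0$ in probability. So the norm minus a suitable constant converges in law to $G_1(\zeta)/\sqrt2$. By Gaussian concentration the variances converge too, and their limit exceeds $\alpha^2$. Since $G_1$ is strictly increasing, the probability of a deviation larger than $t$ from the median tends to $2\Psi(x)$. Letting $x\uparrow x_1$, we see that the infimum defining $T_2$, restricted to norms, is at most $2T_1(\sqrt2\alpha,\sqrt2t)\le C\Lambda(\alpha,t)$.
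\end{remark}

\section{Proof of Theorem \ref{general}}

We first prove a substitute for Ehrhard's inequality for the law of a diffusion with Lipschitz drift. We then write $\mu$ as a mixture of such laws, in a way that keeps a fixed fraction of the variance of every function. The idea of proving geometric inequalities by combining nearly optimal controls is due to Borell \cite{Bo}; see also Lehec \cite{Le} and van Handel \cite{vH}.

\subsection{Diffusions with Lipschitz drift}
Let $b:\R^d\to\R^d$ be $\frac12$-Lipschitz, let $x_0\in\R^d$, and let $B$ be a standard Brownian motion. A \emph{control} is a progressively measurable process $u$ with $\|u\|^2:=\E\int_0^1|u_t|^2dt<\infty$. Let $X^u$ solve
\[
X^u_t=x_0+B_t+\int_0^t\bigl(b(X^u_s)+u_s\bigr)ds,\qquad0\le t\le1,
\]
and let $\nu$ be the law of $X^0_1$. The equation is solved pathwise: $X_1^u=S(B+\int_0^\cdot u)$ for a continuous map $S$ on path space that does not depend on $u$. Gronwall's lemma and the Cauchy--Schwarz inequality give
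\begin{equation}\label{gron}
|X^u_t-X^{u'}_t|^2\le\Bigl(\int_0^te^{(t-s)/2}|u_s-u'_s|\,ds\Bigr)^2\le(e^t-1)\int_0^1|u_s-u'_s|^2ds.
\end{equation}
Since $\int_0^1(e^t-1)dt<1$, this implies $\|X^u-X^{u'}\|\le\|u-u'\|$. It also shows that $S$ is $\sqrt{e-1}$-Lipschitz in Cameron--Martin directions. By the Gaussian Poincar\'e inequality on Wiener space,
\begin{equation}\label{condP}
\Var_\nu h\le2L^2\qquad\text{for every $L$-Lipschitz }h.
\end{equation}

The Bou\'e--Dupuis formula \cite{BD} states that, for every bounded Borel $F$ on $C([0,1];\R^d)$,
\[
-\log\E e^{-F(B)}=\inf_u\Bigl\{\E F\Bigl(B+\int_0^\cdot u\Bigr)+\tfrac12\|u\|^2\Bigr\},
\]
where the infimum is over all controls. In particular, for a Borel set $A\subset\R^d$ and $N>0$,
\begin{equation}\label{BD}
-\log\bigl(\nu(A)+e^{-N}\nu(A^c)\bigr)=\inf_u\bigl\{N\,\Prob(X^u_1\notin A)+\tfrac12\|u\|^2\bigr\}.
\end{equation}
Put $\rho(A)=\sqrt{2\log(1/\nu(A))}$.

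\begin{lemma}\label{sets}
Let $\theta>0$, and let $A_0,A_1,A_2$ be Borel sets with $\nu(A_1),\nu(A_2)>0$ and $(1+\theta)A_2-\theta A_1\subset A_0$. Then
\[
\rho(A_0)\le\rho(A_2)+2\theta\bigl(\rho(A_1)+\rho(A_2)\bigr).
\]
\end{lemma}

\begin{proof}
For controls $u,u'$, put $\tilde X=(1+\theta)X^{u'}-\theta X^u$. The coefficients sum to $1$, so $\tilde X=X^w$ for the control
\[
w=u'+\theta(u'-u)+\theta\bigl(b(X^{u'})-b(X^u)\bigr)+\bigl(b(X^{u'})-b(\tilde X)\bigr).
\]
Each of the last two terms has length at most $\frac\theta2|X^{u'}-X^u|$. Hence
\begin{equation}\label{wnorm}
\|w\|\le\|u'\|+2\theta\|u'-u\|\le\|u'\|+2\theta(\|u\|+\|u'\|).
\end{equation}
By \eqref{BD} with $N=j$, there are controls $u_j$ such that
\[
j\,\Prob(X_1^{u_j}\notin A_1)+\tfrac12\|u_j\|^2\le\tfrac12\rho(A_1)^2+1/j.
\]
Choose $u_j'$ in the same way for $A_2$, and let $w_j$ be the resulting control. The assumed inclusion gives $\Prob(X_1^{w_j}\notin A_0)\to0$. By \eqref{wnorm}, $\limsup\|w_j\|\le\rho(A_2)+2\theta(\rho(A_1)+\rho(A_2))$. Insert $w_j$ into \eqref{BD} with $A=A_0$ and $N$ fixed. Let $j\to\infty$, and then $N\to\infty$.
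\end{proof}

\begin{lemma}\label{trunc}
Let $f:\R^d\to\R$ be convex, with a median $M_\nu$ under $\nu$. If $\lambda\ge\log16$ and $\nu(f>r)\le e^{-\lambda}$, then $M_\nu\le r$ and
\[
\Var_\nu(f\wedge r)\le\frac{80\,(r-M_\nu)^2}\lambda.
\]
\end{lemma}

\begin{proof}
We have $M_\nu\le r$ because $\nu(f>r)<\frac12$. Put $R=\sqrt{2\lambda}$ and $\rho_*=\sqrt{2\log2}$, so that $\rho(f>r)\ge R\ge2\rho_*$.

Let $r_1<r_2\le r$, and suppose that $\rho_1=\rho(f\le r_1)$ and $\rho_2=\rho(f\ge r_2)$ are finite. If $f(z_1)\le r_1$, $f(z_2)\ge r_2$ and $\theta>(r-r_2)/(r_2-r_1)$, then convexity gives
\[
f\bigl((1+\theta)z_2-\theta z_1\bigr)\ge(1+\theta)f(z_2)-\theta f(z_1)>r.
\]
Apply Lemma \ref{sets} and let $\theta$ decrease to $(r-r_2)/(r_2-r_1)$. This yields
\[
(r_2-r_1)(R-\rho_2)\le2(r-r_2)(\rho_1+\rho_2).
\]
Take first $(r_1,r_2)=(\xi,M_\nu)$, where $\rho_2\le\rho_*\le R/2$. Then take $(r_1,r_2)=(M_\nu,\xi)$, where $\rho_1\le\rho_*$. We obtain
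\begin{align*}
R\,(M_\nu-\xi)&\le4(r-M_\nu)\bigl(\rho_*+\rho(f\le\xi)\bigr)&&\text{for }\xi<M_\nu,\\
R\,(\xi-M_\nu)&\le2(r-M_\nu)\bigl(\rho_*+\rho(f\ge\xi)\bigr)&&\text{for }M_\nu<\xi\le r,
\end{align*}
whenever the sets involved have positive measure.

Now let $\xi$ be random, with the law of $f\wedge r$ under $\nu$. Put $F_-(z)=\Prob(\xi\le z)$ and $F_+(z)=\Prob(\xi\ge z)$. Then $\Prob(F_\pm(\xi)\le\varepsilon)\le\varepsilon$ for all $\varepsilon>0$, so $\E\log(1/F_\pm(\xi))\le1$. The last factors in the two inequalities equal $\rho_*+\sqrt{2\log(1/F_\mp(\xi))}$, so each has second moment at most $(\rho_*+\sqrt2)^2\le8$. Therefore
\[
2\lambda\,\E(\xi-M_\nu)^2\le(16+4)\cdot8\,(r-M_\nu)^2.\qedhere
\]
\end{proof}

\subsection{A mixture that retains variance}
Dilating space by $\sqrt\kappa$ changes neither $K$ nor $\alpha$, so we assume that $\kappa=1$. Then $K=\beta^2C_P$ and $\alpha^2=\sigma^2/(KL^2)$. Moreover $C_P\ge1$: integration by parts gives $\Cov_{\tilde\mu_i}(x_1,\partial_1U_i)=1$, and both functions are $1$-Lipschitz.

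Construct independent pairs $(X_i,Y_i)$, $1\le i\le k$, as follows. Write $\mu_i=\beta^{-1}\tilde\mu_i+(1-\beta^{-1})\mu_i'$, where $\mu_i'$ is a probability measure.
\begin{itemize}
\item With probability $\beta^{-1}$, draw a point from $\tilde\mu_i$. Run the diffusion with drift $-\frac12\nabla U_i$ from this point for unit time, and let $X_i$ be its endpoint.
\item With probability $1-\beta^{-1}$, draw a point from $\mu_i'$ and let $X_i$ be this point.
\end{itemize}
The variable $Y_i$ records which case occurred and which point was drawn. The diffusion preserves $\tilde\mu_i$, so $X=(X_1,\dots,X_k)$ has law $\mu$. Given $Y=(Y_1,\dots,Y_k)$, some blocks of $X$ are constant, and the others jointly have a law $\nu$ of the kind studied above. Thus \eqref{condP} and Lemma \ref{trunc} apply conditionally on $Y$.

\begin{lemma}\label{mix}
For every $h\in L^2(\mu)$, we have $\Var_\mu h\le2K\,\E\Var(h(X)\mid Y)$.
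\end{lemma}

\begin{proof}
Consider first one block. The diffusion has generator $\frac12(\Delta-\nabla U_i\cdot\nabla)$. By the Poincar\'e inequality, its time-one transition operator multiplies variances under $\tilde\mu_i$ by at most $e^{-1/C_P}$ \cite[Chapter 4]{BGL}. Since $C_P\ge1$, we have $1-e^{-1/C_P}\ge1/(2C_P)$. Also $\Var_{\mu_i}h\le\beta\Var_{\tilde\mu_i}h$. Hence
\[
\E\Var(h(X_i)\mid Y_i)\ge\frac{\Var_{\tilde\mu_i}h}{2\beta C_P}\ge\frac{\Var_{\mu_i}h}{2K}.
\]
Equivalently, the operator $Q_ih=\E[h(X_i)\mid Y_i]$ is the orthogonal direct sum of the identity on constants and an operator of norm at most $\eta=(1-\frac1{2K})^{1/2}$ between the mean-zero subspaces.

Conditional expectation given $Y$ is $Q_1\otimes\dots\otimes Q_k$. Expand it as an orthogonal direct sum. Every summand other than the one acting on constants has norm at most $\eta$. So $\Var\E[h(X)\mid Y]\le\eta^2\Var_\mu h$, which is the assertion. (This last step is the tensorization of maximal correlation \cite{Wi}.)
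\end{proof}

\subsection{Proof of \eqref{two}}
Put $\tau=s\sigma$ and $p=\mu(|f-m_0|>\tau)$. We have $p>0$, since $f$ is unbounded above and $\mu$ has full support. We may assume that $p<\alpha^2/4$.

Let $h$ be $f$ truncated to $[m_0-\tau,m_0+\tau]$. The function $f-h$ is $L$-Lipschitz and vanishes outside a set of measure $p$. Its gradient vanishes almost everywhere on its zero set, so the Poincar\'e inequality gives $\Var_\mu(f-h)\le KL^2p<\sigma^2/4$. By the triangle inequality,
\begin{equation}\label{keep}
\Var_\mu h\ge\sigma^2/4.
\end{equation}

Let $\lambda=\frac12\log(1/p)$ and $p_Y=\Prob(f(X)>m_0+\tau\mid Y)$. Markov's inequality gives $\Prob(p_Y>e^{-\lambda})\le e^{-\lambda}\le1/\lambda$. We always have $\Var(h(X)\mid Y)\le\tau^2$. On the event $\{p_Y\le e^{-\lambda}\}$ we also have
\[
\Var(h(X)\mid Y)\le320\,\tau^2/\lambda.
\]
This is trivial if $\lambda<\log16$. Otherwise it is Lemma \ref{trunc} for the convex function $f\vee(m_0-\tau)$ and $r=m_0+\tau$. Now \eqref{keep} and Lemma \ref{mix} give
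\[
\sigma^2/4\le2K\cdot321\,\tau^2/\lambda.
\]
Hence $\log(1/p)=2\lambda\le CKs^2$. \qed

\subsection{Proof of \eqref{one}}
Put $r=M+s\sigma$, $p=\mu(f>r)$ and $h=f\wedge r$. We may again assume that $p<\alpha^2/4$, and then \eqref{keep} holds for the same reason as before. Let $\lambda=1280K(2s^2+8)$ and $p_Y=\Prob(f(X)>r\mid Y)$.

Any conditional median $M_Y$ of $f(X)$ satisfies $(M_Y-M)^2\le2\,\E[(f(X)-M)^2\mid Y]$. So on $\{p_Y\le e^{-\lambda}\}$, Lemma \ref{trunc} gives
\[
\Var(h(X)\mid Y)\le\frac{80}\lambda\Bigl(2s^2\sigma^2+4\,\E[(f(X)-M)^2\mid Y]\Bigr).
\]
The complementary event has probability at most $pe^\lambda$, and there we use \eqref{condP}. Since $|M-\E f(X)|\le\sigma$, we have $\E(f(X)-M)^2\le2\sigma^2$. By \eqref{keep} and Lemma \ref{mix},
\[
\frac{\sigma^2}4\le2K\Bigl(\frac{80(2s^2+8)\sigma^2}\lambda+2L^2pe^\lambda\Bigr)=\frac{\sigma^2}8+4KL^2pe^\lambda.
\]
Thus $p\ge\alpha^2e^{-\lambda}/32$. This completes the proof of Theorem \ref{general}. \qed

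\begin{remark}[Sharpness]\label{sharp}
For $\mu=\frac12e^{-|x|}dx$ and $f(x)=(x-u)_+$ with $u>0$, both $\alpha^2$ and $\mu(f\ne M)$ are of order $e^{-u}$. So the order $\alpha^2$ in Theorem \ref{general} is optimal, and the extra factor $\log(e/\alpha)$ of Corollary \ref{const} does not extend to this class.

Next let $\mu$ be the convolution of the uniform law on $[-1,1]$ with $N(0,1/\kappa)$, where $\kappa\ge1$. Its potential satisfies $0\le U''\le\kappa$, and we may take $C_P=2$, so $K=2\kappa$. For $f(x)=x$ we have $\sigma^2\ge\frac13$, and for $s\ge4$,
\[
\mu(|f|>s\sigma)\le e^{-\kappa(s\sigma-1)^2/2}\le e^{-cKs^2}.
\]
So the order $Ks^2$ of the exponent is optimal too. In particular, a Poincar\'e inequality alone does not imply reverse concentration.
\end{remark}

\end{document}
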